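\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\kr}{\operatorname{Ker}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ands}{\quad\mbox{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Equivalence after extension for inessential operators]
{A short proof that equivalence after extension and Schur coupling coincide
for inessential operators}
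\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 47A62; Secondary 47A53, 47B07}

\keywords{Equivalence after extension; Schur coupling; inessential operators;
Schur complements; cancellation}

\begin{abstract}
Ter Horst, Messerschmidt, Ran, Roelands and Wortel proved that two inessential
Banach space operators which are equivalent after extension are equivalent
after a one-sided, finite dimensional extension, and are therefore Schur
coupled. We give a short, self-contained proof. The two invertible operators in
an equivalence after extension have a common corner, and taking Schur
complements removes the invertible part of this corner from the extensions. One
application of this observation makes the extensions finite dimensional, and a
second shows that a minimal extension is one-sided. The argument also shows
that the three relations coincide when only one of the two operators is
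inessential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cX$ and $\cY$ be Banach spaces, both real or both complex. We write
$\cB(\cX,\cY)$ for the space of operators, that is, bounded linear maps, from
$\cX$ to $\cY$, and we fix $U\in\cB(\cX):=\cB(\cX,\cX)$ and $V\in\cB(\cY)$. Two
operators $S$ and $T$ are {\em equivalent}, written $S\sim T$, if $GS=TF$ for
some invertible operators $F$ and $G$.

One calls $U$ and $V$ {\em equivalent after extension (EAE)} if
$U\oplus I_{\cX_0}\sim V\oplus I_{\cY_0}$ for some Banach spaces $\cX_0$ and
$\cY_0$, the {\em extension spaces}. Written out, this means that
\begin{equation}\label{EAE}
G\mat{U&0\\0&I_{\cX_0}}=\mat{V&0\\0&I_{\cY_0}}F
\end{equation}
with $F,G\in\cB(\cX\oplus\cX_0,\cY\oplus\cY_0)$ invertible. If one of the
extension spaces can be taken to be $\{0\}$, then $U$ and $V$ are
{\em equivalent after one-sided extension (EAOE)}. They are
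{\em Schur coupled (SC)} if there is an operator matrix
$M=[M_{ij}]\in\cB(\cX\oplus\cY)$ with invertible diagonal entries whose two
Schur complements are $U$ and $V$:
\[
U=M_{11}-M_{12}M_{22}^{-1}M_{21}\ands V=M_{22}-M_{21}M_{11}^{-1}M_{12}.
\]

The study of these relations grew out of the coupling method for integral
equations \cite{BGK84}. For all operators, EAOE implies SC \cite{BGKR05} and SC
implies EAE \cite{BT94}, and Bart and Tsekanovskii asked in \cite{BT94} whether
EAE implies SC. The answer is yes for norm limits of invertible operators
\cite{tHR13} and for Hilbert space operators \cite{T14}, but no in general
\cite{tHMRR19}. The question is examined further for relatively regular
operators in \cite{tHMR20} and for Fredholm operators in \cite{tHL22}.

The operator $U$ is {\em inessential}, written $U\in\fI(\cX)$, if $I-SU$ is
Fredholm for every $S\in\cB(\cX)$. Compact, strictly singular and strictly
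co-singular operators are examples; see \cite[Chapter 7]{A04}. Our purpose is
to give a simpler proof of the following theorem of ter Horst, Messerschmidt,
Ran, Roelands and Wortel \cite[Theorem 1.1]{tHMRRW18}.

\begin{theorem}\label{T:main}
For $U\in\fI(\cX)$ and $V\in\fI(\cY)$ the relations EAE, EAOE and SC are
equivalent. When they hold, the extension spaces in EAE and in EAOE can be
chosen finite dimensional.
\end{theorem}

The proof in \cite{tHMRRW18}, which is the only earlier one known to us, starts
by bringing \eqref{EAE} into a normal form taken from \cite{tHR13} and deriving
eleven identities for the blocks. The kernels and ranges of two Fredholm blocks
are then used to triangularize $U$ and $V$, and after a further normalization
one diagonal entry of each is shown to be invertible. The proof below needs no
normal form and never decomposes $U$ or $V$. It accepts \eqref{EAE} as given
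and shrinks the extension spaces, by means of the single identity \eqref{key}.

Several ingredients come from earlier work. The plan of passing from a Fredholm
block to finite dimensional extensions, and from there to EAOE, is that of
\cite{tHMRRW18}, and Lemma \ref{L:Fred} below adapts part of Lemma 3.1 of that
paper. Triangular modifications of the operators in \eqref{EAE} appear in
\cite[Lemma 4.3]{tHR13}. Adjusting a corner of an isomorphism of direct sums,
and cancelling it once it is invertible, is a classical method in module
theory; see Evans \cite{E73} and Warfield \cite{W80}. Here we apply this method
to $F$ and $G$ simultaneously.

Section \ref{S:fin} deals with arbitrary operators and shows that EAE with a
finite dimensional extension space implies EAOE. Theorem \ref{T:main} is proved
in Section \ref{S:main}. In Section \ref{S:appl}, which is not needed for that
proof, we drop the assumption that $V$ is inessential.

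We end the introduction with the standard facts that will be used. A subspace is
{\em complementable} if it is closed and has a closed complement. An operator
is {\em Fredholm} if its kernel has finite dimension and its range has finite
codimension. Finite dimensional subspaces are complementable, and so are
operator ranges of finite codimension. If a $2\times2$ operator matrix
$M=[M_{ij}]$, possibly acting between different spaces, has $M_{22}$
invertible, and $\Delta=M_{11}-M_{12}M_{22}^{-1}M_{21}$, then
\begin{equation}\label{Schur}
M=\mat{I&M_{12}\\0&M_{22}}\mat{\Delta&0\\0&I}\mat{I&0\\M_{22}^{-1}M_{21}&I}.
\end{equation}
Hence $M\sim\Delta\oplus I$, and $\Delta$ is invertible whenever $M$ is.

\section{The case that an extension space is finite dimensional}\label{S:fin}

In this section $U\in\cB(\cX)$ and $V\in\cB(\cY)$ are arbitrary. We first
record what \eqref{EAE} says about the entries of $F$ and $G$.

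\begin{lemma}\label{L:form}
Any operators $F$ and $G$ satisfying \eqref{EAE} have the form
\begin{equation}\label{form}
F=\mat{A&B\\CU&D},\quad G=\mat{A'&VB\\C&D},\quad\mbox{with}\quad A'U=VA.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Multiplied out, \eqref{EAE} reads
$\sbm{G_{11}U&G_{12}\\G_{21}U&G_{22}}=\sbm{VF_{11}&VF_{12}\\F_{21}&F_{22}}$.
\end{proof}

We call the common entry $D\in\cB(\cX_0,\cY_0)$ the {\em corner} of the
equivalence \eqref{EAE}. The goal of this section is the following result.

\begin{proposition}\label{P:fin}
Suppose $U\oplus I_{\cX_0}\sim V\oplus I_{\cY_0}$ with $\dim\cX_0<\infty$. Then
$U$ and $V$ are EAOE, with extension spaces that are closed subspaces of
$\cX_0$ and $\cY_0$, respectively.
\end{proposition}

Its proof, like that of Theorem \ref{T:main}, rests on a cancellation lemma.

\begin{lemma}\label{L:cancel}
Suppose $U$ and $V$ are EAE as in \eqref{EAE}, and the corner $D$ has
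complementable kernel and range. Let $\cH$ be a closed complement of $\im D$ in
$\cY_0$. Then $U\oplus I_{\kr D}\sim V\oplus I_{\cH}$.
\end{lemma}

\begin{proof}[\bf Proof]
First let $D$ be invertible. In the notation of \eqref{form}, the relation
$A'U=VA$ gives
\begin{equation}\label{key}
(A'-VBD^{-1}C)\,U=V\,(A-BD^{-1}CU).
\end{equation}
The operators in parentheses are the Schur complements of $G$ and $F$ with
respect to $D$, so they are invertible by \eqref{Schur}. Thus $U\sim V$.

In general, write $\cX_0=\kr D\oplus\cK$ with $\cK$ closed, and
$\cY_0=\cH\oplus\im D$. Then \eqref{EAE} becomes
\[
G\bigl((U\oplus I_{\kr D})\oplus I_{\cK}\bigr)
=\bigl((V\oplus I_{\cH})\oplus I_{\im D}\bigr)F.
\]
This is an equivalence after extension of $U\oplus I_{\kr D}$ and
$V\oplus I_{\cH}$ whose corner is the invertible operator
$D|_{\cK}\colon\cK\to\im D$. Now apply the first case.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:fin}]
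Among all pairs of closed subspaces $\cX_1\subset\cX_0$ and $\cY_1\subset\cY_0$
with $U\oplus I_{\cX_1}\sim V\oplus I_{\cY_1}$, choose one for which
$\dim\cX_1$ is minimal. Then {\em every} equivalence with extension spaces
$\cX_1$ and $\cY_1$ has corner zero. Indeed, the corner has finite dimensional
kernel and range, so Lemma \ref{L:cancel} applies, and by minimality the kernel
is all of $\cX_1$.

Let $F$ and $G$ give such an equivalence, written as in \eqref{form}, so that
$D=0$. For any $K\in\cB(\cX_1,\cX)$ we have
\[
\mat{I&UK\\0&I}\mat{U&0\\0&I}=\mat{U&0\\0&I}\mat{I&K\\0&I}.
\]
Hence $F\sbm{I&K\\0&I}$ and $G\sbm{I&UK\\0&I}$ give another such equivalence.
Its corner is $CUK$, and therefore $CUK=0$.

If $\cX_1=\{0\}$, we are done. Otherwise each vector of $\cX$ lies in the range
of some $K$, so $CU=0$. The second row $\mat{CU&D}$ of $F$ is then zero, and
since $F$ is surjective, $\cY_1=\{0\}$.
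\end{proof}

\section{Proof of the main result}\label{S:main}

For completeness we first prove the two known implications \cite{BT94,BGKR05}.

\begin{lemma}\label{L:known}
For arbitrary $U\in\cB(\cX)$ and $V\in\cB(\cY)$, EAOE implies SC, and SC
implies EAE.
\end{lemma}

\begin{proof}[\bf Proof]
Let $U$ and $V$ be EAOE. As EAOE and SC are symmetric relations, we may assume
that $GU=(V\oplus I_{\cY_0})F$ with $F,G\in\cB(\cX,\cY\oplus\cY_0)$ invertible.
Let $J\colon\cY\to\cY\oplus\cY_0$ and $\Pi\colon\cY\oplus\cY_0\to\cY$ be the
canonical embedding and projection, and put
\[
M=\mat{G^{-1}F&G^{-1}J(I-V)\\ \Pi F&I_\cY}.
\]
The diagonal entries of $M$ are invertible, and its Schur complements are
\[
G^{-1}\bigl(I-J(I-V)\Pi\bigr)F=G^{-1}(V\oplus I_{\cY_0})F=U
\ands I-\Pi J(I-V)=V.
\]

Next let $U$ and $V$ be SC through some $M$. Then \eqref{Schur} gives
$M\sim U\oplus I_\cY$ and, after interchanging the two summands,
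$M\sim V\oplus I_\cX$. So $U$ and $V$ are EAE.
\end{proof}

In particular $I-ST$ and $I-TS$, which are SC through $\sbm{I&S\\T&I}$, are
EAE. This gives the familiar fact that if one of them is Fredholm, so is the
other. The next lemma is the only step that requires $U$ and $V$ to be
inessential.

\begin{lemma}\label{L:Fred}
If $U\in\fI(\cX)$ and $V\in\fI(\cY)$ are EAE as in \eqref{EAE}, then the corner
$D$ is Fredholm.
\end{lemma}

\begin{proof}[\bf Proof]
The operators $F^{-1}$ and $G^{-1}$ satisfy \eqref{EAE} with the roles of $U$
and $V$ reversed, so Lemma \ref{L:form} gives
$F^{-1}=\sbm{\widehat A&\widehat B\\ \widehat CV&\widehat D}$. From the
$(2,2)$-entries of $FF^{-1}=I$ and $F^{-1}F=I$ we obtain
\begin{equation}\label{DD}
D\widehat D=I-CU\widehat B\ands \widehat DD=I-\widehat CVB.
\end{equation}
Since $U$ is inessential, $I-\widehat BCU$ is Fredholm, and hence so is
$D\widehat D$. Since $V$ is inessential, $I-B\widehat CV$ is Fredholm, and
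hence so is $\widehat DD$. Therefore $\im D\supset\im D\widehat D$ has finite
codimension and $\kr D\subset\kr\widehat DD$ has finite dimension.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
Let $U$ and $V$ be EAE. The corner is Fredholm by Lemma \ref{L:Fred}, so by
Lemma \ref{L:cancel} they are EAE with both extension spaces finite
dimensional. By Proposition \ref{P:fin} they are then EAOE, again with finite
dimensional extension spaces. Lemma \ref{L:known} supplies the remaining
implications.
\end{proof}

\section{An application to pairs with one inessential operator}\label{S:appl}

Proposition \ref{P:fin} requires only one extension space to be finite
dimensional. This allows us to remove the hypothesis on $V$.

\begin{theorem}\label{T:one}
For $U\in\fI(\cX)$ and arbitrary $V\in\cB(\cY)$ the relations EAE, EAOE and SC
are equivalent. When they hold, either $U\oplus I_\cZ\sim V$ for some Banach
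space $\cZ$, or $U\sim V\oplus I_\cZ$ with $\cZ$ finite dimensional.
\end{theorem}

\begin{proof}[\bf Proof]
Let $U$ and $V$ be EAE as in \eqref{EAE}. As before, the first identity in
\eqref{DD} shows that $T=D\widehat D$ is Fredholm, so $\im D$ is closed and of
finite codimension. Let $\cW$ be a closed complement of $\kr T$, and put
$R=\widehat D(T|_{\cW})^{-1}\colon\im T\to\cX_0$. Then $DRy=y$ for $y\in\im T$.
Since $\im T$ is closed and of finite codimension in $\im D$, we can extend $R$
to an operator on $\im D$ with the same property, by choosing preimages under
$D$ for a basis of a complement. Now $I-RD$ is a bounded projection onto
$\kr D$.

Lemma \ref{L:cancel} therefore applies and gives
$V\oplus I_\cH\sim U\oplus I_{\kr D}$ with $\dim\cH<\infty$. Proposition
\ref{P:fin}, with $U$ and $V$ interchanged, yields the stated alternative, and
in particular EAOE. The other implications are in Lemma \ref{L:known}.
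\end{proof}

In the first alternative $\cZ$ cannot always be finite dimensional, as one sees
by taking $U=I_\cX$ and $V=I_\cY$ with $\dim\cX<\infty=\dim\cY$. In either
alternative, a closed subspace of finite codimension in $\cX$ is isomorphic to
a complementable subspace of $\cY$. Thus Theorem \ref{T:one} contains the
embedding theorem proved for compact $U$ in \cite[Section 5]{tHMR15}, whose
validity for inessential $U$ was noted in \cite[Remark 1.2]{tHMRRW18}.

\end{document}
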